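\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\HS}{\mathcal{H}_{\mathrm{S}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wB}{\widehat{\mathcal{B}}}
\newcommand{\wphi}{\widehat{\phi}}
\newcommand{\wlam}{\widehat{\lambda}}
\newcommand{\sR}{\sigma_{\mathrm{R}}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Consistency of robust functional principal components:\\
A dimension-counting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal directions of functional data can be estimated robustly by
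maximizing a scale of the projected observations, with or without a
roughness penalty. Bali, Boente, Tyler and Wang (2011) showed that these
estimators are strongly consistent. We give a short, self-contained proof
of their theorem. Each estimated direction is compared with a vector in the
span of the true directions, obtained by counting dimensions, and only weak
convergence is carried from one direction to the next. The same argument
covers sieves and gives a necessary and sufficient condition on the
smoothing scheme for consistency with vanishing penalties.
\end{abstract}

\section{Introduction}\label{intro}

Projection pursuit makes principal components resistant to outliers by
measuring the spread of a projection with a robust scale. If
$\sigma_n(\alpha)$ is such a scale, computed from
$\langle\alpha,X_1\rangle,\ldots,\langle\alpha,X_n\rangle$, the leading
direction is estimated by
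\[
\wphi_1=\argmax_{\|\alpha\|=1}\sigma_n(\alpha),
\]
and each later direction solves the same problem in the orthogonal
complement of its predecessors. In Euclidean space the method goes back to
\citet{li}, and its limiting distribution was found by \citet{cui}.

For curves, the maximization is often regularized. Working with the sample
variance, \citet{rice} subtracted a roughness penalty from the criterion,
and \citet{pez} proved that the resulting estimators are consistent.
\citet{silv} placed the penalty in the norm instead and obtained a
corresponding result. \citet{bali} extended both methods to general scales
in a Hilbert space and added a sieve method. Their main result,
Theorem~4.1 of that paper, is the strong consistency of the raw and
penalized estimators. The purpose of the present paper is to prove it more
simply.

The difficulty lies in the later directions, whose constraints involve the
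earlier estimates and an inner product that changes with $n$. \citet{bali}
project the true $m$th direction onto the estimated constraint space. They
must then show that the estimated projections converge uniformly and that
the projected vector is not too rough. For these two steps they adapt
arguments of \citet{silv} and \citet{pez}, respectively. A separate lemma,
proved in their supplement, turns convergence of scales into convergence of
directions.

Subsequent work has carried the method to common principal components
\citep{bb} and functional regression \citep{kva}, and \citet{bk} treat
robust smoothed canonical correlations. Closer to our question,
\citet[Theorem~A.2]{hnr} prove a general consistency theorem for sequential
estimators whose constraints depend on earlier estimates. Their parameter
set is compact, whereas the unit sphere of an infinite-dimensional Hilbert
space is compact in neither the norm nor the weak topology.

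Our proof uses no projections. The $m$th estimator is subject to $m-1$
linear constraints, so some admissible vector lies in the span of the first
$m$ \emph{true} directions. This span is fixed and finite-dimensional.
Hence roughness is bounded on its unit ball, and the penalties of the
vector vanish automatically. A single comparison with this vector
identifies the weak limit of the estimator. The dimension count is borrowed
from the classical proof of the Courant--Fischer theorem
\citep[Section~4.2]{hj}. Identifying limits of optimizers by compactness
and comparison is also standard, notably in $\Gamma$-convergence
\citep{dm}; see \citet{cdp} for its use with nonlinear eigenvalues. What we
add is the observation that the two devices suffice here, although the
squared scale need not be a quadratic form.

Section~\ref{prelim} fixes notation and Section~\ref{est} defines the
estimators. The consistency theorems are stated in Section~\ref{consist},
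and Section~\ref{unif} verifies their analytic assumptions for continuous
scales. Section~\ref{concl} compares the argument with the original one.
All proofs are given in full in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Weak convergence}

Let $\cH$ be a real separable Hilbert space. We write $\alpha_n\to\alpha$
for convergence in norm, and $\alpha_n\wto\alpha$ when
$\langle\alpha_n,\beta\rangle\to\langle\alpha,\beta\rangle$ for every
$\beta\in\cH$. Apart from linear algebra, the consistency proofs need one
standard fact: every sequence in the closed unit ball has a subsequence
that converges weakly to a point of that ball.

\subsection{Scale functionals and principal directions}

A scale functional $\sR$ assigns a nonnegative number to a distribution on
the line, and this number is multiplied by $|a|$ under the map
$y\mapsto ay+b$. For a probability measure $P$ on $\cH$, let $P[\alpha]$ be
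the law of $\langle\alpha,X\rangle$ when $X\sim P$. Let $P_n$ be a sequence
of possibly random probability measures on $\cH$, such as the empirical
measures, and put
\[
\sigma(\alpha)=\sR(P[\alpha]),\qquad \sigma_n(\alpha)=\sR(P_n[\alpha]).
\]
Both functions are homogeneous: $\sigma(a\alpha)=|a|\sigma(\alpha)$, and
likewise for $\sigma_n$.

The principal directions and values of $P$ are defined recursively by
\[
\phi_m=\argmax_{\|\alpha\|=1,\ \alpha\perp\cL_{m-1}}\sigma(\alpha),
\qquad \lambda_m=\sigma^2(\phi_m),
\]
where $\cL_m=\operatorname{span}\{\phi_1,\ldots,\phi_m\}$ and
$\cL_0=\{0\}$. By homogeneity,
\begin{equation}\label{rayleigh}
\sigma^2(\alpha)\le\lambda_m\|\alpha\|^2
\qquad\text{for all }\alpha\perp\cL_{m-1}.
\end{equation}

\section{The estimators}\label{est}

We use the unified formulation of \citet[Section~3.4]{bali}. Let $\HS$ be a
linear subspace of $\cH$, regarded as the smooth elements, and let
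$D:\HS\to\cH$ be linear. The roughness of $\alpha$ is
$\Psi(\alpha)=\|D\alpha\|^2$ if $\alpha\in\HS$, and $\Psi(\alpha)=\infty$
otherwise. The usual example is $D\alpha=\alpha''$ in $L^2[0,1]$. For
$\tau\ge0$, set
\[
\langle\alpha,\beta\rangle_\tau
=\langle\alpha,\beta\rangle+\tau\langle D\alpha,D\beta\rangle,
\qquad
\|\alpha\|_\tau^2=\|\alpha\|^2+\tau\Psi(\alpha).
\]
A term multiplied by a zero smoothing parameter is taken to be zero, even
outside $\HS$. For the sieves, fix a sequence $\delta_1,\delta_2,\ldots$
with dense span, and let
$\cH_p=\operatorname{span}\{\delta_1,\ldots,\delta_p\}$ and
$\cH_\infty=\cH$.

The smoothing parameters $\tau=\tau_n\ge0$, $\rho=\rho_n\ge0$ and
$p_n\le\infty$ may be random. Vectors with an infinite penalty are
excluded, so the search space is
\[
\cV_n=\cH_{p_n}\quad\text{if }\tau=\rho=0,\qquad
\cV_n=\cH_{p_n}\cap\HS\quad\text{otherwise}.
\]
Suppressing the index $n$, define the admissible sets and the estimators by
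\begin{gather}
\wB_m=\{\alpha\in\cV_n:\ \|\alpha\|_\tau=1,\
\langle\alpha,\wphi_j\rangle_\tau=0\text{ for }j<m\},\nonumber\\
\wphi_m\in\argmax_{\alpha\in\wB_m}
\{\sigma_n^2(\alpha)-\rho\Psi(\alpha)\},
\qquad \wlam_m=\sigma_n^2(\wphi_m).\label{estim}
\end{gather}
With $p_n=\infty$ these are the raw estimators ($\tau=\rho=0$) and the
penalized ones. With $p_n<\infty$ and $\tau=\rho=0$ they are the sieve
estimators.

As in \citet{bali}, the maximizers are assumed to exist, and any choice
among them is allowed. Changing the sign of $\wphi_m$ affects neither the
criterion nor the later constraints, so we choose it to make
$\langle\wphi_m,\phi_m\rangle\ge0$. Note that $\|\alpha\|\le1$ for every
$\alpha\in\wB_m$.

\section{Consistency results}\label{consist}

Fix $q\ge1$. The assumptions are as follows.
\begin{itemize}
\item[(S0)] The directions $\phi_1,\ldots,\phi_q$ exist and are unique up
to sign.
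\item[(S1)] If $\alpha_n\wto\alpha$, then
$\sigma(\alpha_n)\to\sigma(\alpha)$.
\item[(S2)] $\sup_{\|\alpha\|=1}|\sigma_n^2(\alpha)-\sigma^2(\alpha)|\to0$
almost surely.
\end{itemize}
They correspond to (S0), (i) and (ii) in Theorem~4.1 of \citet{bali},
except that we ask for weak continuity only along sequences. Here is that
theorem.

\begin{theorem}\label{main}
Assume \textup{(S0)--(S2)}, and let $p_n=\infty$, $\tau_n\to0$ and
$\rho_n\to0$ almost surely. Suppose either that
$\phi_1,\ldots,\phi_q\in\HS$, or that almost surely $\tau_n=\rho_n=0$ for
all large $n$. Then, almost surely, for every $1\le m\le q$:
\begin{itemize}
\item[\textup{(a)}] $\wlam_m\to\lambda_m$ and
$\sigma^2(\wphi_m)\to\lambda_m$;
\item[\textup{(b)}] $\rho\Psi(\wphi_m)\to0$ and $\tau\Psi(\wphi_m)\to0$;
\item[\textup{(c)}] $\|\wphi_m-\phi_m\|\to0$, and in particular
$\|\wphi_m\|\to1$ and $\langle\wphi_m,\phi_m\rangle^2\to1$.
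\end{itemize}
\end{theorem}

The case $m=1$ gives parts (a) and (b) of the original statement. The
remaining cases give its parts (c) and (d), without the hypotheses on
earlier directions that appear in its part (c).

The smoothing scheme enters the proof at only one point, and isolating that
point gives a sharp result. For $\phi\in\cH$, let
\[
e_n(\phi)=\inf_{u\in\cV_n}
\{\|u-\phi\|^2+(\tau_n+\rho_n)\Psi(u)\}.
\]

\begin{theorem}\label{general}
Assume \textup{(S0)--(S2)}, and let $\tau_n$, $\rho_n$ and $p_n$ be
arbitrary. Conclusions \textup{(a)--(c)} of Theorem~\ref{main} hold almost
surely for all $m\le q$ if and only if $e_n(\phi_j)\to0$ almost surely for
all $j\le q$.
\end{theorem}

\begin{corollary}\label{cor}
Under \textup{(S0)--(S2)}, conclusions \textup{(a)--(c)} hold almost surely
for all $m\le q$ in each of the following cases, where limits are almost
sure:
\begin{itemize}
\item[\textup{(i)}] $\tau_n=\rho_n=0$ and $p_n\to\infty$;
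\item[\textup{(ii)}] $p_n=\infty$, $\tau_n+\rho_n\to0$, and
$\phi_1,\ldots,\phi_q$ lie in the closure of $\HS$;
\item[\textup{(iii)}] $p_n\to\infty$, $\tau_n+\rho_n\to0$, and every
$\delta_i$ lies in $\HS$.
\end{itemize}
\end{corollary}

Case (i) is the sieve theorem of \citet[Theorem~4.2]{bali}. For $\rho_n=0$,
they also report case (ii), with the proof left to a technical report. Case
(iii) combines a sieve with both penalties and requires no relation between
their rates.

\begin{remark}
Condition (iv) of the original theorem asks for smooth directions when a
penalty is present for all large $n$. It is silent about parameters that
are zero infinitely often and positive infinitely often. Case (ii) covers
such sequences as well. Its closure condition cannot be dropped for them,
since $\wphi_j\in\HS$ whenever $\tau_n+\rho_n>0$.
\end{remark}

\begin{remark}
The results remain valid if $\wphi_m\in\wB_m$ attains the supremum in
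\eqref{estim} only up to an error that tends to zero almost surely. This
error is added to the right side of \eqref{compare} below and disappears in
the limit.
\end{remark}

\section{A uniform convergence result}\label{unif}

For continuous scales, (S1) and (S2) are consequences of weak convergence
of the measures, as shown by \citet[Section~4 and Theorem~6.2]{bali}. We
include a direct proof, so that the application to samples does not depend
on their supplement.

\begin{theorem}\label{uniform}
Let $\sR$ be continuous under weak convergence of distributions, and let
$P_n$ be nonrandom probability measures converging weakly to $P$. Then
\textup{(S1)} holds and
$\sup_{\|\alpha\|=1}|\sigma_n^2(\alpha)-\sigma^2(\alpha)|\to0$.
\end{theorem}

On a separable metric space, the empirical measures of an independent
sample from $P$ converge weakly to $P$ with probability one \citep{var}.
Theorem~\ref{uniform}, applied to each such outcome, therefore gives (S1)
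and (S2) for samples.

\section{Concluding remarks}\label{concl}

The proof below differs from that of \citet{bali} in three respects.

(a) The comparison vector is chosen in $\cL_m$, so its roughness does not
depend on that of the earlier estimators. This removes the estimated
projections, their uniform convergence, the uniform weak continuity of
$\sigma$, and both appeals to the arguments for the sample variance. The
closability of the roughness form is not needed either.

(b) The inductive step uses only weak convergence of the earlier
directions, and the first direction is not a separate case. Norm
convergence and the vanishing of $\tau\Psi(\wphi_m)$ follow together from
one identity. No lemma passing from scales to directions is required.

(c) Sieves need no separate consistency argument. It is enough to replace
$\cL_m$ by a nearby subspace of the same dimension.

Like the original, the argument is qualitative and gives no rate of
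convergence.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an outcome at which the almost sure hypotheses hold. By homogeneity,
the convergence in (S2) is uniform on the unit ball. Together with (S1),
this gives, along any subsequence,
\begin{equation}\label{cont}
\|\alpha_n\|\le1,\quad\alpha_n\wto\alpha
\qquad\Longrightarrow\qquad
\sigma_n^2(\alpha_n)\to\sigma^2(\alpha).
\end{equation}
It suffices to show that, for each $m\le q$,
\begin{equation}\label{goal}
\wphi_m\wto\phi_m\qquad\text{and}\qquad\rho\Psi(\wphi_m)\to0.
\end{equation}
Indeed, (a) then follows from \eqref{cont} and (S1). The rest of (b) and
(c) follows because $\|\wphi_m\|_\tau=1$ yields
\[
\|\wphi_m-\phi_m\|^2+\tau\Psi(\wphi_m)=2-2\langle\wphi_m,\phi_m\rangle\to0.
\]

We prove \eqref{goal} by induction, assuming that $\wphi_j\wto\phi_j$ for
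all $j<m$; for $m=1$ nothing is assumed. It is enough that every
subsequence have a further subsequence satisfying \eqref{goal}. We may
therefore pass to subsequences freely, and suppose that $\wphi_m\wto\psi$
with $\|\psi\|\le1$.

\smallskip
\emph{Step 1. If $\alpha_n\in\wB_m$ and $\alpha_n\wto\alpha$, then
$\alpha\perp\cL_{m-1}$.}
For $j<m$ and real $t$,
\[
\langle\alpha_n+t\wphi_j,\phi_j\rangle^2
\le\|\alpha_n+t\wphi_j\|_\tau^2=1+t^2.
\]
In the limit, $(\langle\alpha,\phi_j\rangle+t)^2\le1+t^2$ for every $t$,
which forces $\langle\alpha,\phi_j\rangle=0$.

\smallskip
\emph{Step 2. Along a subsequence, there are $\beta_n\in\wB_m$ with
$\beta_n\to\pm\phi_m$ and $\rho\Psi(\beta_n)\to0$.}
For large $n$ we have $\cL_m\subset\cV_n$. The $m-1$ linear equations
$\langle\beta,\wphi_j\rangle_\tau=0$, $j<m$, have a nonzero solution in the
$m$-dimensional space $\cL_m$. Thus $\wB_m\cap\cL_m$ is nonempty; let
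$\beta_n$ be any of its elements. Either $\tau=\rho=0$ eventually, or
$\Psi$ is a finite quadratic form on $\cL_m$ and so is bounded on its unit
ball. In both cases $(\tau+\rho)\Psi(\beta_n)\to0$. Hence
$\|\beta_n\|\to1$, and a subsequence of $\beta_n$ converges to a unit
vector of $\cL_m$. By Step~1, this vector is $\pm\phi_m$.

\smallskip
\emph{Step 3. Comparison.}
Since $\wphi_m$ is a maximizer over $\wB_m$,
\begin{equation}\label{compare}
\sigma_n^2(\beta_n)-\rho\Psi(\beta_n)+\rho\Psi(\wphi_m)
\le\sigma_n^2(\wphi_m).
\end{equation}
Let $n\to\infty$, using \eqref{cont} and Step~2. As $\psi\perp\cL_{m-1}$ by
Step~1, we may also apply \eqref{rayleigh}, and obtain
\[
\lambda_m+\limsup_{n}\rho\Psi(\wphi_m)
\le\sigma^2(\psi)\le\lambda_m\|\psi\|^2\le\lambda_m .
\]
So $\rho\Psi(\wphi_m)\to0$ and equality holds throughout. If $\lambda_m>0$,
then $\psi$ is a unit vector orthogonal to $\cL_{m-1}$ with
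$\sigma^2(\psi)=\lambda_m$, and (S0) gives $\psi=\pm\phi_m$. If
$\lambda_m=0$, every unit vector orthogonal to $\cL_{m-1}$ is a maximizer,
so (S0) forces $\cH=\cL_m$. We may then take $\beta_n=\wphi_m$ in Step~2,
and again $\psi=\pm\phi_m$. The sign convention gives $\psi=\phi_m$, which
proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For necessity, take $u=\wphi_j$ in the definition of $e_n(\phi_j)$ and use
(b) and (c).

For sufficiency, observe that the preceding proof used the hypotheses on
$\tau_n$, $\rho_n$, $p_n$ and $\HS$ only in Step~2, which we now redo.
Choose $u_{j,n}\in\cV_n$ with $u_{j,n}\to\phi_j$ and
$(\tau+\rho)\Psi(u_{j,n})\to0$, for $j\le m$. The Gram matrix of these
vectors tends to the identity, so for large $n$ their span $\mathcal{U}_n$
has dimension $m$. The dimension count shows that
$\wB_m\cap\mathcal{U}_n$ is nonempty; let
$\beta_n=\sum_{j\le m}c_{j,n}u_{j,n}$ be any of its elements.

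The coefficients $c_{j,n}$ are bounded, by $\|\beta_n\|\le1$ and the
convergence of the Gram matrix. Hence a subsequence of $\beta_n$ converges
to a vector of $\cL_m$. Moreover, by the Cauchy--Schwarz inequality,
\[
(\tau+\rho)\Psi(\beta_n)
\le\Bigl(\sum_{j\le m}c_{j,n}^2\Bigr)
\sum_{j\le m}(\tau+\rho)\Psi(u_{j,n})\to0.
\]
The limit is therefore a unit vector, and by Step~1 it is $\pm\phi_m$.
Finally, if $\cH=\cL_m$, then $\mathcal{U}_n=\cH$ for large $n$, so the
choice $\beta_n=\wphi_m$ made in Step~3 remains available.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\mathcal{U}=\HS$ in case (ii), and
$\mathcal{U}=\bigcup_{p<\infty}\cH_p$ in the other cases. Each fixed
$u\in\mathcal{U}$ belongs to $\cV_n$ for large $n$ and satisfies
$(\tau_n+\rho_n)\Psi(u)\to0$. Thus
$\limsup_n e_n(\phi_j)\le\inf_{u\in\mathcal{U}}\|u-\phi_j\|^2=0$, and
Theorem~\ref{general} applies.
\end{proof}

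\begin{proof}[Proof of Theorem~\ref{uniform}]
Skorokhod's representation theorem \citep[Theorem~6.7]{bil} states that if
$P_n$ converges weakly to $P$ on a separable metric space, then there are
$Y_n\sim P_n$ and $Y\sim P$, on one probability space, with $Y_n\to Y$
almost surely. If $\alpha_n\wto\alpha$, then $\|\alpha_n\|$ is bounded, and
almost surely
\[
|\langle\alpha_n,Y_n\rangle-\langle\alpha,Y\rangle|
\le\|\alpha_n\|\,\|Y_n-Y\|+|\langle\alpha_n-\alpha,Y\rangle|\to0.
\]
Continuity of $\sR$ gives $\sigma_n(\alpha_n)\to\sigma(\alpha)$. The
special case $P_n=P$ is (S1).

If the supremum did not tend to zero, there would be $\varepsilon>0$ and,
along a subsequence, unit vectors $\alpha_n$ with
$|\sigma_n^2(\alpha_n)-\sigma^2(\alpha_n)|\ge\varepsilon$. Along a further
subsequence $\alpha_n\wto\alpha$, and both terms tend to
$\sigma^2(\alpha)$, a contradiction.
\end{proof}

\end{document}
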